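\documentclass[a4paper,11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Periodic solutions with one real eigenvalue]
      {Periodic solutions with one real eigenvalue for a reduction of the
      Benney chain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bialy and Mironov proved that a periodic solution of the dispersionless Lax
reduction of the Benney chain is independent of time, provided it has only one
real eigenvalue and its characteristic polynomial factorizes continuously. We
give a short proof based on one application of Stokes' formula. Multiple
eigenvalues need no separate treatment, and the factorization assumption turns
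out to be unnecessary.
\end{abstract}

\maketitle

\section{Motivation and the result}

The Benney chain \cite{benney} of the theory of long waves has many reductions
to finitely many unknown functions. One of them, the dispersionless Lax
reduction, is the following system on $U=(u_1,\dots,u_n)$:
\begin{equation}\label{system}
(u_k)_t+(u_{k+1})_x=(n-k+1)\,u_{k-1}(u_1)_x,\qquad k=1,\dots,n,
\end{equation}
where $u_0=u_{n+1}=0$. We write it as $U_t+A(U)U_x=0$ and consider real
solutions periodic in both $t$ and $x$, that is, defined on the torus $\T^2$.

Such solutions describe the integrals, polynomial in the momentum, of the
Hamiltonian $H=p^2/2+u(t,x)$, see \cite{bialy1}, \cite{bialy3}. Indeed, set
$$
F=\frac{p^{n+1}}{n+1}+u_1p^{n-1}+\dots+u_n,\qquad u=u_1 .
$$
Then (\ref{system}) is equivalent to
\begin{equation}\label{conservation}
F_t+pF_x-u_xF_p=0 .
\end{equation}
This is an identity between polynomials, so it holds for complex $p$ as well.
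If vectors are identified with polynomials $V=v_1p^{n-1}+\dots+v_n$, then
$A(U)$ acts by $V\mapsto pV-v_1F_p$, which is multiplication by $p$ modulo
$F_p$. Hence $F_p$ is the characteristic polynomial of $A(U)$.

Bialy showed that periodic solutions without real eigenvalues are constant
\cite{bialy2}, and that for $n=3$ all periodic solutions are independent of $t$
\cite{bialy3}. The next case for general $n$ is that of one real eigenvalue.
It is the subject of the main theorem of Bialy and Mironov
\cite[Theorem 1.1]{BM}, which we prove here in the following stronger form.

\begin{theorem}\label{main}
Let $n=2l+1$ and let $U$ be a periodic $C^1$ solution of (\ref{system}).
Suppose that at every point $A(U)$ has one real eigenvalue $\mu$ and $l$ pairs
of non-real conjugate eigenvalues, counted with multiplicity. Then $U$ does not
depend on $t$.
\end{theorem}

In \cite{BM} it is assumed in addition that the eigenvalues can be chosen as
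continuous functions of $(t,x)$, and it is asked whether this is essential.
Theorem \ref{main} shows that it is not.

The proof in \cite{BM} works with the critical values of $F$ and has three main
ingredients. The critical values are shown to be $C^1$ even where critical
points collide, using H\"older estimates for the roots of polynomials. Those at
non-real critical points are shown to be constant, using the theory of
quasi-conformal maps. Finally, the critical values are shown to be local
coordinates on every stratum of polynomials with prescribed multiplicities of
the critical points.

We need none of these facts. Instead of the roots of $F_p=0$ we look at the
roots of $F_p=w$ for small $w\ne0$, where the rational function
$\omega=F_x/F_p$ is finite. Stokes' formula (Section 2) gives an $L^2$ bound
for $\omega$ at these roots which does not depend on $w$. Therefore $\omega$
has no poles at the non-real eigenvalues, whatever their multiplicities
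(Section 3). The theorem then follows in a few lines (Section 4).

\begin{remarks}
1. The idea of proving rigidity by integrating an identity containing
$\omega^2$ goes back to E.~Hopf \cite{hopf}. For (\ref{system}) it was used in
\cite{bialy2}, where the identity is the Riccati equation and $p$ is real; this
requires $F_p$ to have no real roots. Our identity is closer to the classical
argument for the Beltrami equation $r_t+\lambda r_x=0$, $\Im\lambda>0$, whose
periodic solutions are constant because $\int_{\T^2}dr\wedge d\bar r=0$. The
argument with straight characteristics in Section 4 is taken from
\cite{bialy3} and \cite{BM}.

2. The argument of Sections 2 and 3 applies also when $n=2l$ and no eigenvalue
is real. Then it shows that $\omega$ has no poles at all, so $F_x=F_t=0$. This
recovers the result of \cite{bialy2} quoted above.
\end{remarks}

\section{An integral identity}

From now on $U$ is as in Theorem \ref{main}. The root $\mu$ of $F_p$ is simple,
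so it is a $C^1$ function on $\T^2$. The roots of $F_p/(p-\mu)$ are never real,
so by compactness there is $\delta>0$ such that they all satisfy
$|\Im p|\ge2\delta$. Every root of the monic polynomial $F_p$ is then at
distance at least $\delta$ from the line $\Im p=\delta$, and so
$|F_p|\ge\delta^n$ on this line.

Let $w$ belong to the disc $D=\{w\in\C:|w|<\delta^n\}$. The roots of $F_p=w$
never meet the line, so exactly $l$ of them lie above it, as for $w=0$. Denote
them by $p_1,\dots,p_l$, with multiplicity and in any order. Only sums over all
the $p_j$ will occur. By the continuity of the roots of a polynomial, these
sums are continuous in $(w,t,x)$.

\begin{lemma}\label{identity}
For every $w\in D$,
$$
I(w):=\int_{\T^2}\sum_{j=1}^{l}\Im\bigl(F_t\overline{F_x}\bigr)\Big|_{p=p_j}
\,dt\,dx=0 .
$$
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(D)$, and assume first that $U$ is $C^2$. On the
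four-dimensional manifold $M=\T^2\times\{\Im p>\delta\}$ put
$$
S=F-pF_p,\qquad \beta=\chi(F_p)\,dF_p\wedge d\overline{F_p}.
$$
The form $\beta$ is closed, being the pull-back of a $2$-form on $\C$. Its
support is compact, because $|F_p|\ge\delta^n$ for $\Im p=\delta$ and for large
$|p|$. We have
$$
dS=F_t\,dt+F_x\,dx-p\,dF_p ,
$$
and the last term, as well as its conjugate, gives zero when multiplied by
$\beta$. So Stokes' formula yields
\begin{equation}\label{stokes}
0=\int_M dS\wedge d\overline S\wedge\beta
=2i\int_M\Im\bigl(F_t\overline{F_x}\bigr)\,dt\wedge dx\wedge\beta .
\end{equation}
Equation (\ref{conservation}) has not been used. Hence the last integral
vanishes for $U\in C^1$ too, by approximating $U$ in $C^1$ with smooth periodic
functions.

In this integral we make, for fixed $(t,x)$, the holomorphic substitution
$w=F_p$. The preimages of $w$ are $p_1,\dots,p_l$, so we obtain
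$$
\int_D\chi(w)I(w)\,dw\wedge d\overline w=0 .
$$
Since $\chi$ is arbitrary and $I$ is continuous, $I\equiv0$.
\end{proof}

\section{Absence of non-real poles}

We now combine Lemma \ref{identity} with equation (\ref{conservation}).

\begin{theorem}\label{poles}
For all $p$, $t$, $x$,
\begin{equation}\label{simple}
(p-\mu)F_x=u_xF_p .
\end{equation}
\end{theorem}

\begin{proof}
Let $\omega=F_x/F_p$. For $w\in D$, $w\neq0$, put $\omega_j=\omega(p_j)$. At
$p=p_j$ we have $F_x=w\,\omega_j$ and, by (\ref{conservation}),
$F_t=w\,(u_x-p_j\omega_j)$. Since $\Im p_j>\delta$, it follows that
$$
-\frac{\Im\bigl(F_t\overline{F_x}\bigr)}{|w|^2}
=|\omega_j|^2\Im p_j+u_x\Im\omega_j
\ \ge\ \frac{\delta}{2}\,|\omega_j|^2-\frac{u_x^2}{2\delta}.
$$
Sum over $j$ and integrate over the torus. The left-hand side gives zero by
Lemma \ref{identity}, so
\begin{equation}\label{bound}
\int_{\T^2}\sum_{j=1}^l|\omega_j|^2\,dt\,dx
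\ \le\ \frac{l}{\delta^2}\int_{\T^2}u_x^2\,dt\,dx .
\end{equation}

Now let $w\to0$ along a sequence. If at some $(t,x)$ the function $\omega$ has
a pole in the upper half-plane, then this pole is a root of $F_p$ and one of
the $p_j$ tends to it, so $\sum|\omega_j|^2\to\infty$. By (\ref{bound}) and
Fatou's lemma, such points $(t,x)$ form a set of measure zero.

At every other point $\omega$ has no non-real poles, since its coefficients are
real. As $\mu$ is the only real root of $F_p$ and is simple, $(p-\mu)\omega$
has no poles at all. It tends to $u_x$ as $p\to\infty$, because
$F_x=u_xp^{n-1}+\dots$ and $F_p=p^n+\dots$. Hence it equals $u_x$. This proves
(\ref{simple}) almost everywhere, and by continuity everywhere.
\end{proof}

\section{Traveling waves and the proof of Theorem \ref{main}}

Substituting (\ref{simple}) into (\ref{conservation}) we get
\begin{equation}\label{transport}
F_t+\mu F_x=0 .
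\end{equation}
Thus $U$ is constant along each solution of $\dot x=\mu(t,x)$, and so is $\mu$,
which is determined by $U$. These solutions exist for all $t$, since $\mu$ is
bounded. They are therefore complete straight lines of slope $\mu$ in the
$(t,x)$-plane. Two lines with different slopes would meet at a point where
$\mu$ takes two values. So $\mu$ is constant and $U$ is a traveling wave.

It remains to use the parity of $n$. Write
$F=\sum_{k=0}^{n+1}f_k(t,x)(p-\mu)^k$. Then $f_1=F_p(\mu)=0$, and $f_n=\mu$
because $F$ contains no term with $p^n$. Comparing the coefficients in
(\ref{simple}) gives
$$
(f_k)_x=(k+2)\,u_xf_{k+2},\qquad 0\le k\le n-1 .
$$
On the open set where $u_x\ne0$, the identity $f_1=0$ therefore implies
successively $f_3=0$, $f_5=0,\dots,f_n=0$. Hence $\mu u_x=0$ on the whole
torus. By (\ref{transport}) and (\ref{simple}),
$$
(p-\mu)F_t=-\mu\,(p-\mu)F_x=-\mu u_xF_p=0 .
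$$
So $F_t=0$, that is, $U$ does not depend on $t$. \qed

\begin{thebibliography}{9}

\bibitem{benney} D.~J. Benney,
\emph{Some properties of long nonlinear waves},
Stud. Appl. Math. \textbf{52} (1973), 45--50.

\bibitem{bialy1} M. Bialy,
\emph{Polynomial integrals for a Hamiltonian system and breakdown of smooth
solutions for quasi-linear equations},
Nonlinearity \textbf{7} (1994), 1169--1174.

\bibitem{bialy2} M. Bialy,
\emph{Shock formation for forced Burgers equation and application},
arXiv:math/9902138.

\bibitem{bialy3} M. Bialy,
\emph{On periodic solutions for a reduction of Benney chain},
arXiv:0804.2187.

\bibitem{BM} M. Bialy and A.~E. Mironov,
\emph{In search of periodic solutions for a reduction of the Benney chain},
J. Math. Phys. \textbf{58} (2017), 112701. Our references are to the version
arXiv:1706.05175.

\bibitem{hopf} E. Hopf,
\emph{Closed surfaces without conjugate points},
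Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 47--51.

\end{thebibliography}

\end{document}
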